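\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ks}{\mathcal K^{\rm sh}}
\newcommand{\Kl}{\mathcal K^{\rm lo}}
\newcommand{\Uo}{U_{\rm out}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Nonuniqueness of the absorption coefficient in stationary radiative transport with angularly averaged measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that isotropic sources and angularly averaged measurements on the whole boundary do not determine the absorption coefficient in the stationary radiative transport equation, even when the scattering coefficient is a known constant. For every dimension $d\ge2$, every Knudsen number and every finite $q$, we construct two different nonnegative absorption coefficients of class $C^q$, compactly supported in the ball, whose averaged albedo operators are exactly equal. By contrast, uniqueness holds in both limits of the problem, X-ray tomography and the Calder\'on problem.
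\end{abstract}

\section{Introduction}

This paper concerns the recovery of absorption in the stationary radiative transport equation (RTE) from data that carry no angular information. Let $D\subset\R^d$, $d\ge2$, be the unit ball, and let $\Gamma_\pm=\{(x,v)\in\partial D\times\Sph:\pm v\cdot n_x>0\}$. With Knudsen number $\eps>0$, the particle density solves
\begin{equation}\label{RTE}
\begin{aligned}
v\cdot\nabla u+\Big(\eps\sigma_a(x)+\frac{\sigma_s}{\eps}\Big)u&=\frac{\sigma_s}{\eps}\langle u\rangle&&\text{in }D\times\Sph,\\
u(x,v)&=f(x)&&\text{on }\Gamma_-.
\end{aligned}
\end{equation}
Here $\langle u\rangle=\int u\,dv$, and $dv$ is the uniform probability measure. The scattering coefficient $\sigma_s$ is a known positive constant, and $\sigma_a\ge0$ is unknown. See \cite{Bal09} for a survey of such problems and their applications.

If sources and detectors both resolve directions, the unscattered particles can be separated from the rest. They give the X-ray transform of the attenuation, and hence $\sigma_a$ \cite{CS}. The behavior of this reconstruction as $\eps\to0$ is studied in \cite{LLU}. It is enough that the sources resolve directions \cite{Lang}.

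In optical tomography usually neither does. The data are then given by the \emph{averaged albedo operator}
\begin{equation}
\Lambda_{\sigma_a}f(x)=\frac1\eps\int_{\Sph}v\cdot n_x\,u(x,v)\,dv,\qquad x\in\partial D.
\end{equation}
For such data, Bal, Langmore and Monard \cite{BLM} approximately reconstructed the low frequencies of a small scattering coefficient. Zhao and Zhong \cite{ZZ} proved instability estimates for $\sigma_a$ that change from H\"older to exponential type as $\eps$ decreases, and they pointed out that uniqueness and stability were open. Their estimates were extended to general convex domains by Dematt\`e, Felisi, R\"uland and Vel\'azquez \cite{DFRV}, and to exponentially small data errors by Bal \cite{Bal26}. These results bound a possible modulus of stability from below. They do not decide whether there is one.

The two limits of the problem suggest that there should be. Without scattering, the kernel of $\Lambda_{\sigma_a}$ gives the X-ray transform of $\sigma_a$. In the diffusion limit, $\Lambda_{\sigma_a}$ becomes a Dirichlet-to-Neumann map, which determines $\sigma_a$ \cite{SU,Buk}.

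We prove that uniqueness nevertheless fails for every $\eps>0$. The failures of uniqueness known in related problems have other causes. They involve two unknown coefficients \cite{AL}, a gauge acting on direction-dependent coefficients \cite{ST}, or degenerate media \cite{GLU}. Here there is a single scalar unknown, which is bounded and has any prescribed finite smoothness.

Our coefficients are radial, so we must solve one equation for each degree $l$ of spherical harmonics. For large $l$, a scattered particle contributes significantly only if each long leg of its path is tangent to a sphere on which the absorption has fine structure. We use this to build a medium in which the two coefficients are told apart mainly by prescribed paths with four legs. The contributions of these paths can be adjusted for all large $l$ at once. The main competing term is the backscattering peak known in remote sensing as the shadow-hiding effect \cite{Hapke}. We suppress it by making the difference of the two coefficients oscillate. The remaining finitely many degrees are adjusted by perturbations placed inside thin absorbing shells, which hide them from unscattered particles. One scalar equation is left, and we solve it with the Borsuk--Ulam theorem, used as in the theory of nonlinear widths \cite{DHM}.

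Section~\ref{sec:main} states the results. Section~\ref{sec:pre} collects estimates for radial media. Section~\ref{sec:basic} treats the high degrees. Section~\ref{sec:non} treats the low degrees and proves the theorem, and Section~\ref{sec:con} concludes. Two lemmas on thin shells are proved in the Appendix.

\section{Main results}\label{sec:main}

We work in the setting of \cite{ZZ}, with $D=B(0,1)$ and $K=B(0,r_0)$, $0<r_0<1$.

\begin{theorem}\label{thm}
Let $d\ge2$, $\eps>0$, $\sigma_s>0$, $r_0\in(0,1)$ and $q\in\mathbb N$. There are nonnegative radial functions $\sigma_{a,1}\ne\sigma_{a,2}$ in $C^q(\R^d)$, compactly supported in $K$, such that
\[
\Lambda_{\sigma_{a,1}}f=\Lambda_{\sigma_{a,2}}f\qquad\text{for all }f\in L^2(\partial D).
\]
Given $\theta>0$, they can be chosen with $\|\sigma_{a,i}\|_{L^1(D)}+\|\sigma_{a,i}\|_{C^q(\{|x|\ge\theta\})}<\theta$ for $i=1,2$.
\end{theorem}

\begin{corollary}\label{cor}
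For all $d,\eps,\sigma_s,r_0,q$ as above there is $M$ with the following property. No estimate
\[
\|\sigma_{a,1}-\sigma_{a,2}\|\le\varpi\big(\|\Lambda_{\sigma_{a,1}}-\Lambda_{\sigma_{a,2}}\|\big),\qquad\varpi(0)=0,
\]
holds on $\{\sigma_a\ge0:\supp\sigma_a\subset K,\ \|\sigma_a\|_{C^q}\le M\}$, for any choice of the two norms.
\end{corollary}

\begin{remark}
Our coefficients are large near the origin, and $M$ depends on $\eps$. We make no claim for a fixed a priori bound as $\eps\to0$, or for $q=\infty$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

Put $\kappa=\sigma_s/\eps$ and $a=\eps\sigma_a$. All coefficients are radial, and we write $r=|x|$, $\hat x=x/r$. Fix $\gamma=10^{-3}$ and an even $\chi_0\in C_c^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. A quantity is \emph{polylogarithmic} if it is $O((\log l)^C)$. The derivatives of a function \emph{cost} $\Lambda$ if those of order $j$ are at most $C_j\Lambda^j$ times the stated bound for the function (by default $1$). A function is \emph{tame} if its derivatives cost $l^{2\gamma}$.

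Let $P_l$ be the zonal harmonic of degree $l$, with $P_l(1)=1$. Then $|\partial_\theta^jP_l(\cos\theta)|\le l^j$, and for $1/l\le\theta\le\pi-c$,
\begin{equation}\label{geg}
P_l(\cos\theta)=2l^{-\frac{d-2}2}\Re\big(e^{il\theta}\mathfrak c_l(\theta)\big),\qquad|\partial_\theta^j\mathfrak c_l|\le C_j\theta^{-\frac{d-2}2-j}.
\end{equation}
Moreover $\mathfrak c_l=\mathfrak c+O(1/l)$ in $C^\infty_{\rm loc}(0,\pi)$, where $\mathfrak c$ has no zeros. These are the classical asymptotics \cite[Ch.~VIII]{Sz}. For $d\ge3$ they follow by moving the contour onto two radii in Laplace's integral $c(\sin\theta)^{3-d}\int_{e^{-i\theta}}^{e^{i\theta}}\zeta^l(1-2\zeta\cos\theta+\zeta^2)^{(d-4)/2}d\zeta$.

\subsection{The Peierls equation}

For a segment $[x,y]$, let $v$ be its direction and let $E(x,y)=\exp(-\int_x^y(\kappa+a))$. Its \emph{impact parameter} $p$ is the distance from the origin to the line containing it. For a rotation invariant weight $W(x,y)$ and a radial measure $f$ on $\overline D$, with total variation $\|f\|$, set
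\[
\cK[W]f(|x|)=\frac1{|\Sph|}\int_{\overline D}\frac{E(x,y)W(x,y)}{|x-y|^{d-1}}P_l(\hat x\cdot\hat y)\,df(y).
\]
A factor $|v\cdot n|$ is understood for each endpoint on $\partial D$. We write $\cK=\cK[1]$ and $(F,f)=\int F\,df$, and we identify a function $F$ with the measure $F\,dx$. The operator $\cK$ is symmetric.

If the source in \eqref{RTE} is a spherical harmonic $Y$ of degree $l$, then $\langle u\rangle=\rho_l(r)Y(\hat x)$, and the outgoing current is $\lambda_l(a)Y$. Put $U=\kappa\rho_l\,dx+dS$, where $dS$ is surface measure on $\partial D$. Integration along characteristics and the Funk--Hecke formula give $\rho_l=\cK U$ in $D$ and $\lambda_l=\cK U(1)$. The real numbers $\lambda_l(a)$ determine $\Lambda_{\sigma_a}$. By symmetry of $\cK$, their derivative in a direction $h$ is
\begin{equation}\label{der}
\dot\lambda_l[h]=-(\cK[H]U,U),\qquad H(x,y)=\int_x^yh.
\end{equation}
The collision series gives $\rho_l(|x|)=\mathbb E_x[e^{-\int_\Gamma a}P_l(\hat x\cdot X)]$. Here $\Gamma$ is the random flight from $x$ with scattering rate $\kappa$, stopped at its exit point $X$. Hence
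\begin{equation}\label{path}
|\rho_l(r)|\le e^{-\int_r^1a},\qquad|\rho_l^a-\rho_l^{\tilde a}|(|x|)\le\mathbb E_x\min\Big(1,\int_\Gamma|a-\tilde a|\Big).
\end{equation}
In particular $\|U\|\le C$ and $|\dot\lambda_l[h]|\le C\|h\|_\infty$. All of this remains valid if $a\ge0$ is unbounded at the origin.

\subsection{Long and short segments}

Write $\cK=\Ks+\Kl$, where $\Ks$ carries the cutoff $\chi_0(l^{1-\gamma}|x-y|)$. A large integer $A$ and a small radius $r_c$ will be chosen later. Put $k_0=10^4(A+d)$ and $c_*=4k_0$.

\begin{definition}
A \emph{core} with constant $C_*$ is a radial function $a_c\ge0$, smooth for $r>0$ and supported in $r\le2r_c$, such that for some $s_0\in[0,1]$,
\[
|\nabla^ja_c|\le C_*(r+s_0)^{-2j-2}\quad(j\le k_0),\qquad\int_r^1a_c\ge c_*\log\frac1{r+s_0}-C_*.
\]
\end{definition}

The next lemma says that only the regularity near the point of tangency matters.

\begin{lemma}\label{long}
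Let $a=a_c+b$, with $a_c$ a core and $|b|\le1$. Let $w=l^{-\gamma/10}$ and $r_*>0$.
\begin{enumerate}
\item Suppose that the angular derivatives of $W$ cost $l^{1-\gamma/2}$ on long segments. Suppose that $\|b\|_{C^k}\le B$ at all radii within $w$ of the impact parameters occurring in $\supp W$. If one endpoint is restricted to radii $\ge r_*$, then
\[
|\Kl[W]f|\le C(Bl^{-0.9k}+l^{-2A})\|f\|.
\]
\item If $\|b\|_{C^k}\le B$ on $r\le R+2w$, then $|\rho_l(r)|\le C(Bl^{-0.9k}+l^{-2A})$ for $r_*\le r\le\min(R,1-l^{2\gamma-1})$.
\end{enumerate}
The constants depend on the core only through $C_*$.
\end{lemma}

\begin{proof}
Take a cutoff $\tilde\chi$ equal to $1$ within $w/4$ of the relevant impact parameters and supported within $w/2$ of them. Mollify $b$ at scale $l^{-0.95}$ with a radial kernel having vanishing moments, and call the result $b'$. Replacing $\tilde\chi b$ by $\tilde\chi b'$ changes $E$ by $O(Bl^{-0.95k})$. This is acceptable, because the long part of $|x-y|^{1-d}$ has angular integral $O(\log l)$.

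After this replacement, the first $k_0$ angular derivatives of $E$ cost $l^{1-\gamma/2}$. We check the three parts of the coefficient.
\begin{itemize}
\item For $\kappa+\tilde\chi b'$, differentiate under the line integral and use $|x-y|\ge l^{\gamma-1}$.
\item The line integral of $(1-\tilde\chi)b$ is locally a sum of terms $\int(1-\tilde\chi)b(t)\,t(t^2-p^2)^{-1/2}dt$ with fixed limits and $t\ge p+w/4$. Its derivatives cost $w^{-3}l^{1-\gamma}$.
\item If the segment has distance $m$ from the origin, then $e^{-\int_x^ya_c}\le C(m+s_0)^{c_*}$, and each derivative of this factor costs $l^{1-\gamma}(m+s_0)^{-4}$.
\end{itemize}
Integrating by parts $k_0/2$ times with the spherical Laplacian proves (1).

For (2), use $\rho_l=\Ks U+\Kl U$ and the bound
\[
|\Ks U(r)|\le Cl^{\gamma-1}\sup_{|r'-r|\le2l^{\gamma-1}}|\rho_l(r')|,
\]
and iterate a fixed number of times.
\end{proof}

For $r>p$ put
\[
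\phi(p,r)=\arccos(p/r),\qquad z(p,r)=(r^2-p^2)^{-1/2}.
\]
Then $\partial_p\phi=-z$, $\partial_r\phi=pz/r$ and $\partial_p\partial_r\phi=rz^3$.

\begin{lemma}\label{short}
Consider a shell in $r_*\le r\le r_0$ on which $z(p,r)$ is polylogarithmic. Suppose that the derivatives of $F$ and $a$ up to order $k$ cost $\Lambda\ge l^{2\gamma}$ there. Then
\[
\Ks(e^{\pm il\phi(p,\cdot)}F)=l^{\gamma-1}e^{\pm il\phi(p,\cdot)}F_1,
\]
where $F_1$ obeys the same bounds on the shell shrunk by $2l^{\gamma-1}$. Tame dependence on $p$ and on other parameters is preserved.
\end{lemma}

\begin{proof}
Write $x=re$ and $y=x-tv$, so that the integral is taken in $dt\,dv$ over $t\le2l^{\gamma-1}$. For fixed $t,v$, all derivatives in $r,p$ of $\phi(p,|y|)-\phi(p,r)$, and of the angle between $x$ and $y$, are at most $t$ times a polylogarithmic factor. Now differentiate under the integral.
\end{proof}

\subsection{Gratings and their shadows}

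For real $g\in C_c^{k+1}(0,1)$ with $|g|\le\frac12$, define the \emph{grating}
\[
a_g(r)=\frac1\pi\int_r^1\frac{(\log(1+g))'(p)}{\sqrt{p^2-r^2}}\,dp.
\]
By Abel's inversion formula, $\exp(-\int a_g)=1+g(p)$ along every full line with impact parameter $p$. The function $a_g$ vanishes beyond $\supp g$. For supports bounded away from $0$ and $\|g\|_{C^{k+1}}\le1$, we have $\|a_g\|_{C^k}\le C\|g\|_{C^{k+1}}$. At distance $\delta$ below $\supp g$, the function $a_g$ is smooth and $|\nabla^ja_g|\le C_j\delta^{-j-2}\|g\|_\infty$.

Suppose that $a$ contains the summand $a_g$, and that both ends of a segment lie beyond $\supp g$. Let $E_g$ be the attenuation with $a_g$ removed. Then $E=(1+g(p))E_g$ if the segment contains the point of its line closest to the origin, and $E=E_g$ otherwise. We call the part of $\cK[W]f$ that contains the factor $g$ the \emph{shadow} of $g$. In polar coordinates about $x$ it equals
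\begin{equation}\label{shadow}
\begin{aligned}
\cS_g[W]f(r)=c_d\iint&g(p)\Big(\frac pr\Big)^{d-2}z(p,r)\,j(p,r')\,e^{-T(p,r)-T(p,r')}\\
&\times W\,P_l\big(\cos(\phi(p,r)+\phi(p,r'))\big)\,dp\,df(r').
\end{aligned}
\end{equation}
Here $c_d>0$, $j=r'^{\,2-d}z(p,r')$ for $r'<1$, and $j=1$ for $r'=1$. Also $T=T_{\kappa+a-a_g}$, with the notation
\[
T_m(p,r)=\int_p^rm(t)\,t\,z(p,t)\,dt.
\]
The part with $E_g$ is estimated by Lemma~\ref{long}, applied to $b-a_g$. When there are several gratings, we first separate them by a partition of unity in $p$.

\section{The basic estimate}\label{sec:basic}

We construct media in which $l^A\dot\lambda_l[h]$ follows an arbitrary bounded sequence for $l\ge l_0$. The threshold $l_0$ is chosen after all other parameters of this section. We write $o(1)$ for a quantity that tends to zero as $l_0\to\infty$, uniformly in $l\ge l_0$.

For a smooth function $F$ on the circle and a bounded sequence $Z$, put $(F(D)Z)_l=\sum_k\hat F(l-k)Z_k$. Thus $F(D)e^{-il\theta}=F(\theta)e^{-il\theta}$.

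\subsection{The media}

\paragraph{Ports.}
For $1\le i\le20$ let $R_i=100^{-i}r_0$ and $\Theta_i(p)=\phi(p,R_i)+\phi(p,1)$. As $p$ runs through $(0,R_i)$, the angle $\Theta_i$ decreases from $\pi$ to $\arccos R_i<\pi/2$. Let $\Sigma=[\pi/2,7\pi/8]$. Fix a real $\chi\in C_c^\infty(\arccos R_{20},15\pi/16)$ and $\delta_0>0$ such that $\chi=1$ within $2\delta_0$ of $\Sigma$. The set $G_i=\Theta_i^{-1}(\supp\chi)$ is compact in $(R_i/11,R_i)$. Let $I_i$ be a short closed interval centered at $R_i$, whose triple $3I_i$ meets no $G_j$. Fix $p_*<R_{20}/100$ so small that
\[
\delta_{ij}=\phi(p_*,R_i)-\phi(p_*,R_j)\quad\text{satisfies}\quad|\delta_{ij}|<\delta_0.
\]

Let $s_i=2^i(q+d+100)$. Let $M_i\ge10^4s_{20}$ be multiples of $4$, to be chosen in Lemma~\ref{basic}, and put $N_i=M_i+s_i+\frac{d-2}2$. The $i$th \emph{port} consists of a \emph{mirror} $m_i$ and a grating $g_i$. The mirror is
\[
m_i=B_i'',\qquad B_i(r)=(r-R_i)_+^{M_i}\chi_0((r-R_i)/r_m).
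\]
Given a small $\eta>0$, we take $r_m$ so small that $\supp m_i\subset I_i$ and $\|m_i\|_{C^q}\le\eta/4$. The grating depends on a complex sequence $Z$, the \emph{input} of the port:
\begin{equation}\label{gi}
g_i(p)=2\Re\sum_{k\ge l_0/2}k^{-s_i}Z_ke^{ik\Theta_i(p)}\,\frac{\chi(\Theta_i(p))|\Theta_i'(p)|}{2\pi w_i(p)},\qquad\sup_k|Z_k|\le C_1.
\end{equation}
The smooth nonvanishing function $w_i$ is given after \eqref{wpm}, and the constant $C_1$ is fixed in Lemma~\ref{basic}. We also need
\[
\varrho_i=\left(\frac{\partial_r\phi(p,R_i)-\partial_r\phi(p_*,R_i)}{\partial_r\phi(p,R_i)+\partial_r\phi(p_*,R_i)}\right)^{M_i}\in(0,1),\qquad p\in G_i,
\]
which we regard as a function of $\theta=\Theta_i(p)$.

Ports $1,\dots,4$ are \emph{reference} ports. The other sixteen are \emph{control} ports. We label them $i(j,\iota,e)$, with $1\le j\le4$, $\iota\in\{1,2\}$ and $e\in\mathbb Z/2\mathbb Z$.

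\paragraph{Channels.}
Fix an integer $N\ge2\max N_i+d$, and put
\[
\alpha=20N,\qquad A=51N,\qquad\zeta_i=z(p_*,R_i).
\]
Choose $\delta_1>0$ so that $|z(p_*,r)-\zeta_i|\le10\delta_1$ implies $r\in I_i$. Define the Schwartz function $\varphi$ by $\int\varphi(t)e^{-it\xi}dt=\chi_0(\xi/\delta_1)$. Choose $\delta_2\in(0,\frac1{10})$ with $10\delta_2\max|\zeta_i-\zeta_j|\le\delta_1$. Take $0\le\Pi\in C_c^\infty(-\frac34\delta_2,\frac34\delta_2)$ with $\sum_n\Pi(\cdot-n\delta_2)=1$.

There is one \emph{channel} for each triple $(n,j,\iota)$ with $L=e^{n\delta_2}\ge l_0/4$. Its index is $\nu=8n+4(\iota-1)+j$, and we also write $L_\nu$ for $L$. It will couple the reference port $j$ to the control port $i=i(j,\iota,n\bmod2)$. Put
\[
p_\nu=p_*-\frac1\nu,\qquad p'_\nu=p_\nu+L^{-0.9},\qquad\xi'=L\nu^2,\qquad\xi=\xi'+L(\zeta_i-\zeta_j).
\]
The channel consists of a grating made of two wave packets,
\[
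g^\nu(p)=2L^{1-\alpha}\chi_0\big(L^{1/2}(p-p_\nu)\big)\Re\Big[e^{i\xi(p-p_\nu)}\varphi(L(p-p_\nu))+e^{i\xi'(p-p'_\nu)}\varphi(L(p-p'_\nu))\Big],
\]
and of an oscillating perturbation just outside it,
\[
h_\nu(r)=H_\nu\,\Pi\Big(\log\frac{\nu^2}{z+\zeta_j}\Big)\cos\Psi_\nu,\qquad\Psi_\nu=L^{0.1}\nu^2\log(z+\zeta_j),\qquad z=z(p_\nu,r).
\]
The constant $0<H_\nu\le L^{-10N}$ is fixed in Lemma~\ref{channel}. The support of $h_\nu$ lies inside the shell
\[
J_\nu=\{r>p_\nu:\ \nu^2/2\le z(p_\nu,r)\le2\nu^2\}.
\]
This shell has thickness $\asymp\nu^{-4}$. It lies at distance $\asymp\nu^{-4}$ above $\supp g^\nu$ and $\asymp\nu^{-2}$ below $\supp g^{\nu+1}$. On it, $|\partial_r\Psi_\nu|\asymp L^{0.1}\nu^6$.

\paragraph{The class of media.}
Throughout this section $a=a_c+b$, where $a_c$ is any core with $r_c<p_*/8$, and
\begin{equation}\label{media}
b=\eta\chi_0(3r/r_0)+\sum_i(m_i+a_{g_i})+\sum_\nu a_{g^\nu}+\sum_\nu\beta_\nu h_\nu,\qquad|\beta_\nu|\le1.
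\end{equation}
The terms $a_{g_i}$, $\sum a_{g^\nu}$ and $\sum\beta_\nu h_\nu$ are $o(1)$ in $C^{s_i-3}$, $C^{\alpha-3}$ and $C^{90N}$, respectively. So $0\le b\le2\eta$ and $\|b\|_{C^q}\le C\eta$ for large $l_0$. Also, $b$ is bounded in $C^\infty(\{r\le2p_*/3\})$.

All estimates below are uniform in $l_0$, in the inputs, in the $\beta_\nu$, and in the cores with a given constant $C_*$. The constant in $O(\eta)$ is moreover independent of $\eta$, $r_c$ and $C_*$.

\subsection{The output of a port}

\begin{lemma}\label{port}
Let $p_0\in[p_*/2,p_*]$, and let $F$ be tame and supported in $I_i$. Then
\[
\big(Fe^{il\phi(p_0,\cdot)-T_{m_i}(p_0,\cdot)},U\big)=l^{-N_i}e^{il\phi(p_0,R_i)}\big(F(R_i)\tau_{i,l}(p_0)+O(l^{-1/3})\big).
\]
The function $\tau_{i,l}$ does not depend on $F$, and it is uniformly bounded and uniformly Lipschitz in $p_0$. Moreover
\begin{equation}\label{output}
\tau_{i,l}(p_*)=(\chi(D)Z)_l+\overline{((\chi\varrho_i)(D)Z)_l}+O(\eta)+o(1).
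\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$, except in $N_i$, and put $\bar s=s+\frac{d-2}2$. Let $\Uo$ be the part of $U$ beyond $3I$.

\smallskip\noindent\textbf{The density near the mirror.}
Up to slightly beyond $3I$, the function $b$ is bounded in $C^{s-3}$, and $b-a_g$ is bounded in $C^{2s-3}$. We apply Lemma~\ref{long}, with $W$ as in that lemma, to $\Kl[W]U$ near $2I$.
\begin{itemize}
\item Sources below $p_*/2$ contribute $O(l^{-2A})$, since their lines have $p\le p_*/2$.
\item Sources in $[p_*/2,\sup3I]$ contribute $O(l^{-1.8(s-3)})$, since both the kernel and the density are $O(l^{-0.9(s-3)})$.
\item The measure $\Uo$ contributes its shadow, up to $O(l^{-0.9(2s-3)})$.
\end{itemize}
Hence, near $2I$,
\begin{equation}\label{p1}
\Kl[W]U=\cS_g[W]\Uo+O(l^{-\bar s-2}).
\end{equation}
Insert \eqref{geg} and \eqref{gi} into \eqref{shadow}. For a small $c>0$, the terms with $k\le cl$ have nonstationary phase. The remaining part of $g$ has $L^2$ norm $O(l^{1/2-s})$. So, for $f$ supported beyond $3I$ and each fixed $r$,
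\begin{equation}\label{p2}
|\cS_g[W]f(r)|\le Cl^{1/2-\bar s}\|f\|,
\end{equation}
where $C$ is bounded by a fixed $C^k$ norm of $W$ in $p$. Since $b$ is bounded in $C^{s_1-3}$, Lemma~\ref{long}(2) gives $\|\Uo-dS\|=O(l^{2\gamma-1})$. Iterating the short part as before, we obtain on $2I$
\begin{equation}\label{p3}
\rho_l=\cS_g[1]dS+O(l^{-\bar s-0.49})=O(l^{1/2-\bar s}).
\end{equation}

\smallskip\noindent\textbf{The smooth part of the mirror does not contribute.}
Split $B=B_<+B_>+B_0$, where
\[
B_0=B\chi_0(l^{1+\gamma/4}(r-R)),\qquad B_>+B_0=B\chi_0(l^{1-\gamma/M}(r-R)),
\]
and split $m=B''$ accordingly. The derivatives of $m_<$ cost $l^{1-\gamma/M}$, and $m_<$ is bounded in $C^{M-3}$. We have $|m_>|\le Cl^{2-M+\gamma}$, and the derivatives of $m_>$ cost $l^{1+\gamma/4}$. Also $\|B_>^{(j)}\|_{L^1}\le Cl^{j-1-M+2\gamma}$ for $j\le2$. Because $M\ge10^4s$, both $m_0$ and $m_>^2$ are $O(l^{-N_i-1})$.

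Let $\psi$ be the test function in the lemma. Let $\psi_<$ and $\cK_<$ be defined with $m_<$ in place of $m$. For a large fixed $n_1$ put
\[
\tilde\psi=\sum_{n\le n_1}(\kappa\Ks_<)^n\psi_<=\psi_<+O(l^{\gamma-1}).
\]
By Lemma~\ref{short}, $\tilde\psi=e^{il\phi(p_0,\cdot)}\tilde F$, where $\tilde F$ is supported well inside $2I$ and its derivatives cost $l^{1-\gamma/M}$.

We claim that $\Kl_<\tilde\psi=O(l^{-N_i-1})$ on $[0,1]$. For lines with $p\le3p_*$, this is Lemma~\ref{long} with $k=\alpha-3$. On a line with $p\ge2p_*$, fix the evaluation point $y$ and let $x=y+tv$ run through $\supp\tilde\psi$. The angle $\theta$ between $x$ and $y$ lies in $[cl^{\gamma-1},\pi-c]$, and
\begin{equation}\label{ray}
|\partial_t\theta|=p/r^2,\qquad|\partial_t\phi(p_0,|x|)|\le p_0/r^2.
\end{equation}
So the phases $l(\phi\pm\theta)$ arising from \eqref{geg} are nonstationary in $t$. The $t$-derivatives of $E$ involve the coefficient only at $x$. Integration by parts in $t$ therefore gives $O(l^{-\infty})$, and the claim follows.

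Thus $\psi_<=\tilde\psi-\kappa\cK_<\tilde\psi+O(l^{-N_i-1})$. Since $U=\kappa\cK U$ in $D$, we get $(\psi_<,U)=\kappa((\cK-\cK_<)U,\tilde\psi)+O(l^{-N_i-1})$. Expanding to first order in $m_>$ gives
\begin{equation}\label{p4}
(\psi,U)=-\big(\psi_<T_{m_>}(p_0,\cdot),U\big)-\kappa\Big(\cK_<\Big[\int_x^ym_>\Big]U,\tilde\psi\Big)+O(l^{-N_i-1}).
\end{equation}

\smallskip\noindent\textbf{Only the shadow contributes to the second term.}
By \eqref{p3}, its short part is at most
\[
Cl^{2\gamma-2}\|m_>\|_{L^1}\,l^{1/2-\bar s}=O(l^{-N_i-0.4}).
\]
Split its long part smoothly into lines with $p\ge\inf3I$ and lines with $p\le\inf2I$.

On the first set of lines, let $x$ be the endpoint in $\supp\tilde\psi$ and let $v$ point from $y$ to $x$. Write $\int_x^ym_>=W_1+W_2$, with
\[
W_1=\int_0^\infty\chi_0(l^{1-\gamma/4}u)\,m_>(x-uv)\,du.
\]
The derivatives of $W_1$ in $v$ cost $l^{\gamma/2}$, so its angular derivatives in $y$ cost $l^{1-\gamma/2}$. Lemma~\ref{long} with $k=M-3$ bounds its contribution by $O(l^{-N_i-1})$. If $x=y+tv$, then
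\[
W_2=\int_0^t\big(1-\chi_0(l^{1-\gamma/4}(t-u))\big)m_>(y+uv)\,du.
\]
The $t$-derivatives of $W_2$ cost $l^{1-\gamma/4}$, so \eqref{ray} shows that it contributes $O(l^{-\infty})$.

The lines of the second set cross the mirror transversally. On them the weight is $O(l^{1-M+2\gamma})$ together with all its derivatives in $p^2$, and \eqref{p1} applies, with $\cK_<$ in place of $\cK$. In the shadow, the weight is $T_{m_>}(p,r)+T_{m_>}(p,r')$.

\smallskip\noindent\textbf{The leading term.}
For $p\in G$ or $p=p_0$, two integrations by parts give
\[
T_{m_>}(p,r)=B_>'(r)\,rz(p,r)+O\big(|B_>(r)|+l^{-M-1+2\gamma}\big),
\]
also after differentiation in $p$. Together with \eqref{p2}--\eqref{p4}, this yields
\[
(\psi,U)=-\kappa\int\psi_<(r)B_>'(r)\,\cS_g\big[rz(p_0,r)+rz(p,r)\big]dS(r)\;dx+O(l^{-N_i-0.4}).
\]
On $\supp B_>$ we have $|r-R|\le l^{\gamma-1}$. By \eqref{p2}, we may freeze the amplitudes at $r=R$ and linearize the phases there, with the same error. Put $k_\pm=\partial_r\phi(p_0,R)\pm\partial_r\phi(p,R)\ne0$. Since $M$ is a multiple of $4$,
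\[
\int B_>'(r)e^{ilk_\pm(r-R)}dr=M!\,(lk_\pm)^{-M}+O(l^{-M-1}),
\]
again with derivatives in $p$. This proves the expansion in the lemma, with
\[
\tau_{i,l}(p_0)=l^s\int g(p)\,e^{-T_{b-a_g}(p,R)-T_{b-a_g}(p,1)}\big(w_-e^{-il\Theta(p)}+\overline{w_+}e^{il\Theta(p)}\big)\,dp,
\]
\begin{equation}\label{wpm}
w_\pm=C\,p^{d-2}z(p,R)\big(z(p,R)+z(p_0,R)\big)e^{-\kappa(\sqrt{R^2-p^2}+\sqrt{1-p^2})}\,\overline{\mathfrak c(\Theta(p))}\,k_\pm^{-M}.
\end{equation}
Here $C\ne0$ is real and depends only on $d,\kappa,R,M$. We define $w_i$ to be $w_-$ at $p_0=p_*$. There $w_+=\varrho_iw_i$.

Now insert \eqref{gi} and use $\Theta$ as the variable of integration. The term of index $k$ produces Fourier coefficients of uniformly smooth functions at $l-k$ and $l+k$. This gives the uniform and Lipschitz bounds. The attenuation by $b-a_g$ is $1+O(\eta)+o(1)$ in $C^2(G)$, and $(l/k)^s=1+o(1)$ for fixed $k-l$. This gives \eqref{output}.
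\end{proof}

\subsection{The response of a channel}

From now on $\tau_{i,l}=\tau_{i,l}(p_*)$.

\begin{lemma}\label{channel}
The constants $H_\nu$ can be chosen so that the following holds. The sum of $|\dot\lambda_l[h_\nu]|$ over all $\nu$ with $|\log(l/L_\nu)|>\delta_2$ is $o(1)l^{-A}$. For each remaining $\nu$, with ports $i$ and $j$,
\[
l^A\dot\lambda_l[h_\nu]=\Pi\big(\log(l/L_\nu)\big)\Re\big(c_{\nu,l}\,\tau_{i,l}\overline{\tau_{j,l}}\big)+O(\eta)+o(1).
\]
The numbers $H_\nu$ and $c_{\nu,l}$ do not depend on $\eta$, the inputs, the $\beta_\nu$ or the core. They satisfy
\begin{equation}\label{cnu}
|c_{\nu,l}|\asymp1,\qquad c_{\nu,l+1}/c_{\nu,l}=e^{i\delta_{ij}}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{der} with $H=\int_x^yh_\nu$, and we write $L=L_\nu$. A segment that meets $\supp h_\nu$ has $p\le\sup J_\nu$. So it can be tangent only to the gratings $g^{\nu_1}$ with $\nu_1\le\nu$.

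The channels with $L\ge l^6$ contribute $O(l^{-60N})$ in total. If $L\le l^{1/2}$, then $\|b\|_{C^k}\le C_kl^{0.6k}$ for every $k$, up to slightly beyond $J_\nu$. The two parts of Lemma~\ref{long} then give $\dot\lambda_l[h_\nu]=O(l^{-2A})$. So we may assume $l^{1/2}\le L\le l^6$. In particular $\nu=O(\log l)$.

\smallskip\noindent\textbf{Reduction to products of two shadows.}
Let $\Uo$ now be the part of $U$ in $r\ge2p_*$. Put $\alpha'=0.9(\alpha-3)$, so that $3\alpha'>A+1$. By Lemma~\ref{long}, $\rho_l=O(l^{-\alpha'})$ on $[p_*/2,2p_*]$, and the long kernels on lines with $p\le2p_*$ are $O(l^{-\alpha'})$. Sources below $p_*/2$ contribute $O(l^{-2A})$. Let $\cS=\sum_{\nu_1\le\nu}\cS_{g^{\nu_1}}$. Arguing as for \eqref{p1} and iterating the short part, we find for a large fixed $n_1$
\begin{equation}\label{c1}
\rho_l=\sum_{n\le n_1}(\kappa\Ks)^n\cS[1]\Uo+O(l^{-2\alpha'})\qquad\text{on }J_\nu.
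\end{equation}

In $(\Kl[H]U,U)$, the segments with both ends below $2p_*$ give $O(l^{-3\alpha'})$. Next consider segments with neither end in $J_\nu$. If $p$ lies at least $c\nu^{-4}$ below $\supp h_\nu$, then $H$ is a sum of complete crossings, each of which is $O(l^{-\infty})$ because $h_\nu$ oscillates. For the other $p$, Lemma~\ref{long} applies with $k=90N$. Hence
\begin{equation}\label{c2}
\dot\lambda_l[h_\nu]=-2\big(\cS[H]\Uo,\mathbf 1_{J_\nu}U\big)-\big(\Ks[H]U,U\big)+O(l^{-A-1}).
\end{equation}

In the first term, $H=T_{h_\nu}(p,r)+O(l^{-\infty})$. By repeated integration by parts, this equals $\Re(e^{i\Psi_\nu}F_0)+O(l^{-\infty})$, where $F_0$ is supported in $\supp h_\nu$ and has leading term $H_\nu\Pi\,rz(p,r)/(i\partial_r\Psi_\nu)$. In the second term, $H$ is the real part of $l^{\gamma-1}H_\nu e^{i\Psi_\nu(|x|)}$ times a tame function, because $|\partial_r\Psi_\nu|\le l^{0.7}$.

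Insert \eqref{c1} into \eqref{c2}, and use \eqref{geg}, \eqref{shadow} and the proof of Lemma~\ref{short}. Up to $O(l^{-A-1})$, we obtain $O(\log^2l)$ terms of the form
\begin{equation}\label{c3}
H_\nu\int g_1(p)g_2(p')\,e^{i\Phi}e^{-T(p,r')-T(p',r'')}F\,dr\,dp\,dp'\,d\Uo(r')\,d\Uo(r''),
\end{equation}
\[
\Phi=\pm l\big(\phi(p,r)+\phi(p,r')\big)\pm l\big(\phi(p',r)+\phi(p',r'')\big)\pm\Psi_\nu(r).
\]
Here $g_1$ and $g_2$ denote single wave packets of gratings $g^{\nu_1}$ and $g^{\nu_2}$, with $\nu_1,\nu_2\le\nu$. The amplitude $F$ is polylogarithmically bounded and compactly supported in $r\in J_\nu$. It is tame in $p,p'$, in $r',r''$ on the mirror intervals, and in $r$ up to order $80N$.

\smallskip\noindent\textbf{Selection of the two ports.}
Fix $r'$ and $r''$. Let $g_1$ have center $p_1$, frequency $\xi_1$ and scale $L_1=L_{\nu_1}$. The $p$-integral is $O(l^{-\infty})$ unless
\begin{equation}\label{window}
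\big|l\big(z(p_1,r)+z(p_1,r')\big)-\xi_1\big|\le3\delta_1L_1.
\end{equation}
Indeed, if $l\ge L_1^{1.1}$ we integrate by parts directly. Otherwise we first write $\varphi$ by Fourier inversion, and note that $l(z(p,r)+z(p,r'))$ varies by $o(L_1)$ on $\supp g_1$.

If \eqref{window} holds for some $r$, then $l/L_1$ and $L_1/l$ are polylogarithmic. The substitution $p=p_1+t/L_1$ shows that the $p$-integral is the oscillating factor at $p=p_1$ times $L_1^{-\alpha}$ times an amplitude that is tame in $r$. The same applies to $g_2$. The phase that remains in $r$ is
\[
\pm l\phi(p_1,r)\pm l\phi(p_2,r)\pm\Psi_\nu(r).
\]
It is nonstationary in each of the following cases.
\begin{itemize}
\item The first two signs agree, or $\nu_1\ne\nu_2$. Then the derivative is at least $l$ divided by a polylogarithmic factor.
\item The first two signs differ and $p_1=p_2$. Then only $\Psi_\nu$ is left.
\item The first two signs differ, $p_1\ne p_2$ and $\nu_1=\nu_2<\nu$. Then $z_1=z(p_1,r)\le C\nu$. By \eqref{window}, the first two terms have derivative at most $ClL_1^{-0.9}z_1^3\le CL^{0.1}\nu^4$. This is $o(1)|\partial_r\Psi_\nu|$.
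\end{itemize}
So only the two different packets of $g^\nu$ can resonate. Up to conjugation and interchange of the packets, the only phase with a possible critical point is
\begin{equation}\label{phase}
l\phi(p_\nu,r)-l\phi(p'_\nu,r)-\Psi_\nu=L^{-0.9}\big(lz-\xi'\log(z+\zeta_j)\big)+O(L^{-0.7}),
\end{equation}
where $z=z(p_\nu,r)$ and the error can be differentiated. The main term has the single critical point $z_l=\xi'/l-\zeta_j$.

In all nonstationary cases, and in \eqref{phase} where $|z-z_l|\ge\delta_1/2$, each integration by parts in $r$ gains $l^{-0.09}$. After $80N$ of them the contribution is $O(l^{-56N})$, uniformly in $r',r''$.

In what remains, $|z-z_l|\le\delta_1$ at a point near $\supp h_\nu$, which forces $|\log(l/L)|\le\delta_2$. This proves the first assertion. Further,
\[
l(z_l+\zeta)-\xi=l(\zeta-\zeta_i)+(l-L)(\zeta_i-\zeta_j),\qquad l(z_l+\zeta)-\xi'=l(\zeta-\zeta_j).
\]
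So \eqref{window} confines $r'$ to a compact subset of the interior of $I_i$, and $r''$ to one of $I_j$. We may therefore insert fixed smooth cutoffs to these intervals in \eqref{c3}.

\smallskip\noindent\textbf{Evaluation.}
For fixed $p,p',r$, apply Lemma~\ref{port} in $r'$ and its complex conjugate in $r''$. This can be done in succession, since the lemma also applies to the $r''$-derivatives of the amplitude. The effect is to put $r'=R_i$ and $r''=R_j$, and to multiply by $l^{-N_i-N_j}\tau_{i,l}(p)\overline{\tau_{j,l}(p')}$. By the Lipschitz bound we may replace $p,p'$ by $p_\nu$ in this factor. The errors in the integrand are of relative size $O(l^{-1/3})$. The terms containing $\Ks$ are of relative size $O(l^{-0.9})$.

To leading order, the integrals in $p,p'$ give $L^{-2\alpha}$ times two values of $\chi_0(\cdot/\delta_1)$. Both values equal $1$ at $z=z_l$. Stationary phase \cite[\S7.7]{Hor} in \eqref{phase} gives the factor $e^{i\pi/4}(2\pi L^{0.9}\xi')^{1/2}/l$, of size $L^{-0.05}\nu$. The errors just listed are therefore negligible even when integrated in absolute value. The two orderings of the packets have equal leading terms, so they add.

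At the critical point, $z_l=(1+o(1))\nu^2L/l$, and the cutoff in $h_\nu$ equals $\Pi(\log(l/L))$. Apart from powers of $z$, $\nu$, $l$ and $L$, all other factors tend to nonzero constants. The attenuation by $b$ multiplies them by $1+O(\eta)+o(1)$. This gives the stated formula, with
\[
c_{\nu,l}=C_\nu\Big(\frac lL\Big)^{k_{ij}}\exp i\Big[l\big(\phi(p_\nu,R_i)-\phi(p'_\nu,R_j)\big)+L^{-0.9}\big(lz_l-\xi'\log(z_l+\zeta_j)\big)\Big],
\]
\[
C_\nu=C_{ij}H_\nu\,\nu^{k'}L^{A-2\alpha-N_i-N_j-(d-2)-0.15}.
\]
Here $C_{ij}\ne0$, and $k_{ij},k'$ are fixed real numbers. Choose $H_\nu$ so that $|C_\nu|=1$. Then $H_\nu\le L^{-10N}$ for large $l_0$, because $A-2\alpha=11N$ and $N\ge N_i+N_j+d$. Finally, \eqref{cnu} follows from the formula for $c_{\nu,l}$.
\end{proof}

\subsection{Prescribing the high degrees}

For $t=(t_1,t_2)\in\mathbb S^1$ put $h^t=\sum_\nu t_{\iota(\nu)}h_\nu$. The $h_\nu$ have disjoint supports, so $h^t\ne0$.

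\begin{lemma}\label{basic}
The $M_i$ can be chosen so that the following holds for all small $\eta$, all $r_c$ and $C_*$, and all large $l_0$. To each $t\in\mathbb S^1$ and each real sequence $y=(y_l)_{l\ge l_0}$ with $|y_l|\le1$, one can assign inputs to the ports so that
\[
\big|l^A\dot\lambda_l[h^t]-y_l\big|\le\tfrac14\qquad(l\ge l_0)
\]
for all media \eqref{media} with these inputs. The inputs are unchanged under $(t,y)\mapsto(-t,-y)$. Each of their entries is continuous in $(t,y)$ for the product topology.
\end{lemma}

\begin{proof}
Fix $M_1,\dots,M_4$. Let $\vartheta_1=\vartheta_2=\pi/2$ and $\vartheta_3=\vartheta_4=3\pi/4$. Give the reference port $j$ the input $e^{-ik\vartheta_j}$ if $j$ is odd, and $ie^{-ik\vartheta_j}$ if $j$ is even. The main term of \eqref{output} is then, respectively,
\[
\tau^0_{j,l}=e^{-il\vartheta_j}+\varrho_j(\vartheta_j)e^{il\vartheta_j}\qquad\text{or}\qquad\tau^0_{j,l}=i\big(e^{-il\vartheta_j}-\varrho_j(\vartheta_j)e^{il\vartheta_j}\big).
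\]
Since $\varrho_j>0$, the conjugates of these four sequences span $e^{\pm il\pi/2}$ and $e^{\pm3il\pi/4}$. So for $(\theta_1,\theta_2,\theta_3)=(-\frac\pi2,\frac\pi2,\frac{3\pi}4)$ there are constants $b_{mj}$ with $e^{-il\theta_m}=\sum_jb_{mj}\overline{\tau^0_{j,l}}$.

The arcs $\Sigma+\theta_m$ are $[0,\frac{3\pi}8]$, $[\pi,\frac{11\pi}8]$ and $[\frac{5\pi}4,\frac{13\pi}8]$. Together with their reflections they cover the circle. Choose real smooth $\chi^{(m)}$, supported within $\delta_0$ of $\Sigma+\theta_m$, such that $\sum_m(\chi^{(m)}(\theta)+\chi^{(m)}(-\theta))=2$. Extend $y$ by zero, and set
\[
V^j_l=\sum_mb_{mj}e^{il\theta_m}(\chi^{(m)}(D)y)_l.
\]
Then $|V^j_l|\le C_0$, where $C_0$ does not depend on $M_5,\dots,M_{20}$. Moreover
\begin{equation}\label{V}
y_l=\Re\sum_jV_l^j\,\overline{\tau^0_{j,l}},\qquad\chi(\cdot+\delta)(D)V^j=V^j\quad\text{for }|\delta|<\delta_0.
\end{equation}
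Now choose $M_5,\dots,M_{20}$ so large that $\sum_k|\widehat{\chi\varrho_i}(k)|\le1/(64C_0)$ for every control port. This fixes the channels.

Give the control port $i(j,\iota,e)$ the input
\[
Z_k=t_\iota V_k^j/c_{\nu,k}.
\]
Here $\nu$ corresponds to the unique triple $(n,j,\iota)$ with $n\equiv e\pmod2$ and $-\delta_2\le\log(k/L_\nu)<\delta_2$. By \eqref{cnu}, all inputs are bounded by a constant $C_1$ independent of $\eta$ and $l_0$.

Suppose that $\Pi(\log(l/L_\nu))\ne0$. Then all $k$ with $|k-l|\le cl$ use this same $\nu$, and $c_{\nu,l}/c_{\nu,k}=e^{i(l-k)\delta_{ij}}+o(1)$ for fixed $k-l$. So \eqref{output} and \eqref{V} give
\[
|c_{\nu,l}\tau_{i,l}-t_\iota V_l^j|\le|t_\iota|/64+O(\eta)+o(1).
\]
We sum the formula of Lemma~\ref{channel} over $\nu$, using $|\tau^0_{j,l}|\le2$, $t_1^2+t_2^2=1$ and $\sum_n\Pi(\cdot-n\delta_2)=1$. The result is
\[
|l^A\dot\lambda_l[h^t]-y_l|\le\tfrac18+O(\eta)+o(1).\qedhere
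\]
\end{proof}

\section{The nonuniqueness}\label{sec:non}

Let $b(t,y)$ be the function \eqref{media} with the inputs of Lemma~\ref{basic} and all $\beta_\nu=0$. We now choose the core. We start from
\[
a_c^0=c_*\chi_0(r/r_c)/r.
\]
Choose $C_*$ so that all the functions $c_*\chi_0(r/r_c)(r^2+s_0^2)^{-1/2}$, $0\le s_0\le1$, are cores with constant $C_*-1$.

For a medium $a_c+b$, put $\omega(r)=\exp(-\int_r^1a_c)$ and
\begin{equation}\label{el}
e_l=e^{-\int_0^1(\kappa+b)}+\kappa\int_0^1\frac{\rho_l(r)}{\omega(r)}\,e^{-\int_0^r(\kappa+b)}\,dr.
\end{equation}
This is the intensity with which degree $l$ reaches the origin, with the attenuation by the core divided out. In this section $e_l=e_l(t,y)$ refers to the medium $a_c^0+b(t,y)$.

\begin{lemma}\label{center}
If $\eta$ and $r_c$ are small, then $e^{-\kappa-2}\le e_l\le1+\kappa$ for all $l\ge0$.
\end{lemma}

\begin{proof}
By \eqref{path}, $|\rho_l|\le\omega$, which gives the upper bound. For the lower bound, first take $a=0$ and write $\ell=|x-y|$. The interior and boundary kernels of $\cK$ are positive multiples of
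\[
e^{-\kappa\ell}\ell^{1-d}\qquad\text{and}\qquad e^{-\kappa\ell}\big(\ell^{2-d}+(1-r^2)\ell^{-d}\big).
\]
Both are completely monotone in $\ell^2$. So they are power series in $\hat x\cdot\hat y$ with nonnegative coefficients, and their integrals against $P_l$ are nonnegative. The Neumann series gives $\rho_l\ge0$ when $a=0$.

Now let $\eta,r_c\to0$. By \eqref{path}, the negative part of $\rho_l(r)/\omega(r)$ tends to zero for each $r>0$, uniformly in $l$ and in $0\le b\le2\eta$. Dominated convergence finishes the proof.
\end{proof}

Fix $\eta$ and $r_c$, and then $l_0$, so that Lemmas~\ref{basic} and \ref{center} hold. Let $d_l$ be the dimension of the space of spherical harmonics of degree $l$, and let
\[
\mathcal V=\Big\{x=(x_l)_{l<l_0}\in\R^{l_0}:\ \sum_l(-1)^ld_lx_l=0\Big\}.
\]
We put $x_l=0$ for $l\ge l_0$.

\begin{lemma}\label{low}
Let $\eta_1>0$. There are a core $a_c\in C^\infty(\R^d)$ with constant $C_*-\frac12$, positive on $r\le r_c$, and a linear map $x\mapsto h_x$ from $\mathcal V$ to the smooth radial functions compactly supported in $0<r<r_c$, such that
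\[
|\dot\lambda_l[h_x]-e_l^2x_l|\le\eta_1|x|_\infty(1+l)^{-A}\qquad(l\ge0)
\]
at every medium $a_c+b(t,y)$. With $2\eta_1$ in place of $\eta_1$, this also holds at the media $a_c+b(t,y)+\beta(h^t+h_{x'})$, for $x'$ in a bounded set and $|\beta|$ small.
\end{lemma}

\begin{proof}
By Lemma~\ref{A2}, we can approximate each vector of a basis of $\mathcal V$, in the norm $\sup_l(1+l)^A|x_l|$, by a finite linear combination of the sequences $Q$ in \eqref{Q}. Starting from $a_c^0$, we realize these finitely many sequences one at a time by Lemma~\ref{A1}, each at a much smaller scale than the previous one. At the end we replace $1/r$ by $(r^2+s_0^2)^{-1/2}$, with $s_0>0$ smaller still. If the scales are small enough, all the cores obtained have constant $C_*-\frac12$.

It remains to check that later steps do not spoil earlier ones. Let $h_s$ be a perturbation that has already been chosen. Lemma~\ref{long}, with $r_*=s/2$, gives $|\dot\lambda_l[h_s]|\le C_s(1+l)^{-2A}$, uniformly over all later changes of the core. For each fixed $l$, the change in $\dot\lambda_l[h_s]$ tends to zero with the scale of the later step, uniformly in $(t,y)$. This follows from \eqref{der}, \eqref{path} and dominated convergence. So the change tends to zero in the weighted norm. In the same way, the numbers \eqref{el} change arbitrarily little, uniformly in $l$.

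The same argument proves the last assertion, when $\beta h_{x'}$ is regarded as part of the core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Choose $X\ge1$ so that $|\dot\lambda_l[h^t]|\le e_l^2X/4$ for all $l$, $t$, $y$ and all nonnegative media. Apply Lemma~\ref{low} with $\eta_1=e^{-2\kappa-4}/(8X)$. For $x\in\mathcal V$ with $|x|_\infty\le X$, put
\[
a=a_c+b(t,y),\qquad h=h^t+h_x.
\]
Fix $\beta>0$ so small that Lemmas~\ref{basic} and \ref{low} apply at $a+s\beta h$ for all $|s|\le1$ and all $(t,x,y)$. In particular $a\pm\beta h\ge0$. Define
\[
\Phi_l(t,x,y)=\frac{\lambda_l(a+\beta h)-\lambda_l(a-\beta h)}{2\beta}=\frac12\int_{-1}^1\dot\lambda_l[h]\Big|_{a+s\beta h}\,ds.
\]
Put $\mathcal F_l=e_l^{-2}\Phi_l$ for $l<l_0$, and $\mathcal F_l=l^A\Phi_l$ for $l\ge l_0$. In the norm $\|(x,y)\|=\max(|x|_\infty/X,|y|_\infty)$, the two lemmas give
\begin{equation}\label{half}
\|\mathcal F(t,x,y)-(x,y)\|\le\tfrac12.
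\end{equation}
Under $(t,x,y)\mapsto-(t,x,y)$, the medium $a$ and the numbers $e_l$ are unchanged, while $h$ changes sign. So $\mathcal F$ is odd. The series \eqref{gi} converge uniformly in $C^1$, so each $\mathcal F_l$ is continuous for the product topology.

Fix $n$. Let $\mathbb B$ be the set of $(x,y)$ of norm at most $1$ with $y_l=0$ for $l\ge l_0+n$. It is a symmetric convex body of dimension $l_0+n-1$. Keep only the first $l_0+n$ components of $\mathcal F$. Let $\mathbb D$ be the closed unit disc. Extend $\mathcal F$ from $\mathbb S^1\times\mathbb B$ to $\mathbb D\times\partial\mathbb B$ by
\[
|t|\,\mathcal F(t/|t|,x,y)+(1-|t|)(x,y).
\]
By \eqref{half}, this extension has no zero on $\mathbb D\times\partial\mathbb B$. We now have a continuous odd map from $\partial(\mathbb D\times\mathbb B)$, a sphere of dimension $l_0+n$, to $\R^{l_0+n}$. By the Borsuk--Ulam theorem it has a zero, and this zero lies in $\mathbb S^1\times\mathbb B$.

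Let $n\to\infty$ along a subsequence for which these zeros converge in the product topology. At the limit, $\Phi_l=0$ for every $l$. So
\[
\sigma_{a,1}=(a+\beta h)/\eps,\qquad\sigma_{a,2}=(a-\beta h)/\eps
\]
have the same averaged albedo operator. They are nonnegative, of class $C^q$, and supported in $r\le2r_0/3$. They are different, because $h^t\ne0$ and its support is disjoint from that of $h_x$.

Finally, $\|b\|_{C^q}\le C\eta$. The core is supported in $r\le2r_c$, and its $L^1$ norm is at most $Cc_*r_c^{d-1}$ plus an arbitrarily small amount. Since $\eta$, $r_c$ and $\beta$ are chosen after $c_*$, the smallness statement follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take for $M$ the larger of the $C^q$ norms of these two coefficients.
\end{proof}

\section{Conclusion}\label{sec:con}

The averaged albedo operator does not determine the absorption coefficient in the admissible class of \cite{ZZ}, in any dimension $d\ge2$ and at any Knudsen number. Uniqueness holds without scattering and in the diffusion limit, so it fails exactly in between. A stability theory for these measurements must therefore restrict the size or the structure of the absorption. We do not know whether uniqueness holds for $C^\infty$ coefficients, or under a fixed a priori bound when $\eps$ is small.

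\appendix
\section{Appendix}

We prove the two lemmas used for Lemma~\ref{low}. A \emph{profile} consists of three functions:
\begin{itemize}
\item a smooth radial function $\Xi\ge0$, supported in the closed unit ball;
\item a smooth nonincreasing function $\tau(t)$, equal to some $\tau_0>0$ for $t\le-3$ and to $0$ for $t\ge3$, with $\tau'<0$ on $[-2,2]$;
\item a real function $G\in C_c^\infty(-1,1)$.
\end{itemize}
Let $X\Xi(p)$ be the integral of $\Xi$ over a line with impact parameter $p$. For $0<\tau<\tau_0$ define a smooth function on $[-1,1]$ by
\[
F_\tau(\mu)=\Big(\frac{1+\mu}2\Big)^{c_*}\times\begin{cases}e^{-\tau/\mu},&\mu>0,\\ e^{(2\tau_0-\tau)/\mu-X\Xi(\sqrt{1-\mu^2})},&\mu<0.\end{cases}
\]
Fix a unit vector $e$, and write $[F]_l=\int F(v\cdot e)P_l(v\cdot e)\,dv$. For an integer $J\ge1$, put
\begin{equation}\label{Q}
Q_l=\int G^{(J)}(t)\,[F_{\tau(t)}]_l\,[F_{\tau(t)}/\mu]_l\,dt.
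\end{equation}

\begin{lemma}\label{A1}
There is $J=J(A,d)$ with the following property. Let $a_c$ be a core that equals $c_*/r$ plus a smooth function near the origin, and let $e_l$ be given by \eqref{el} for $a_c+b$. For each profile and small $s>0$, there are smooth radial functions $a_s\ge0$, supported in $r\le2s$, and $h_s$, supported in $s/2\le r\le2s$, such that at the medium $a_c+a_s+b$,
\[
\sup_l(1+l)^A\big|\dot\lambda_l[h_s]-e_l^2Q_l\big|\to0\qquad(s\to0).
\]
The convergence is uniform over the functions $b$ in \eqref{media}. Moreover $\|a_s\|_{L^1}\to0$, and $\sup r^{2j+2}|\nabla^ja_s|\to0$ for each $j$.
\end{lemma}

\begin{proof}
Put $\delta=s^{1/(10k_0)}$ and $t=(r-s)/(s\delta)$, and define
\[
a_s=\frac{\Xi(r/s)}s-\frac{\tau'(t)}{s\delta},\qquad h=\frac{G^{(J+1)}(t)}{s\delta},\qquad h_s=\frac{h}{2\kappa|\Sph|s^d\delta\,\omega(s)^2}.
\]
The bounds on $a_s$ are immediate. Here $\omega(r)\asymp r^{c_*}$ refers to $a_c$, and $|\rho_l|\le\omega$ still holds after adding $a_s$. We call $\mathcal L=\{|t|\le3/2\}$ the layer. We estimate \eqref{der}, with $H=\int_x^yh$. All segments that occur have $p\le2s$, so they cross the nonsmooth part of $b$ transversally.

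\smallskip\noindent\textbf{Segments with both ends outside the layer.}
Suppose that such a segment meets $\supp h$. If $p\ge s(1-\sqrt\delta)$, it crosses $1\le t\le3/2$ with radial speed $O(\delta^{1/4})$. Its attenuation by $a_s$ is then at most $\exp(-c\delta^{-1/4})$. If $p\le s(1-\sqrt\delta)$, then $H$ is a sum of complete crossings, and $J+1$ integrations by parts give
\[
\int G^{(J+1)}(t)(1-p^2/r^2)^{-1/2}dt=O(\delta^{J/2}).
\]
Taking $k_0$ angular derivatives of the kernel loses a factor $s^{-C}$, with $C=C(A,d)$. Indeed, the segment has length at least $s\delta/2$, and the singularity at the origin is absorbed by the attenuation, as in Lemma~\ref{long}. So these segments contribute $O(s^{-C}\delta^{J/2}(1+l)^{-A-1})$. We fix $J$ so large that $s^{-C}\delta^{J/2}=o(s^{d+2c_*}\delta)$.

\smallskip\noindent\textbf{Near sources.}
Let $s/2\le|x|\le2s$, and let $m$ be the distance from $[x,y]$ to the origin. Then
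\[
E(x,y)\,\omega(|y|)\le\omega(m)^2/\omega(|x|)\le C\omega(s)(m/s)^{2c_*}.
\]
By rotation invariance we may let the angular derivatives act on $x$. Each of them costs at most $C\delta^{-2}(s/m)^2(1+s/|x-y|)$. We repeat the proof of Lemma~\ref{long}, now splitting at $|x-y|=sl^{\gamma-1}$. This gives
\[
|\rho_l(r)|\le C\delta^{-2k_0}\omega(s)(1+l)^{-A-1}\qquad(3s/4\le r\le3s/2).
\]
The kernel $|x-y|^{1-d}$ has integral $O(\sqrt s)$ over $|y|\le\sqrt s$, and $|H|\le C/\delta$. So, by the same splitting, the sources in any range of radii below $\sqrt s$ contribute at most
\begin{equation}\label{near}
C\sqrt s\,\delta^{-2k_0-1}\omega(s)(1+l)^{-A-1}\le Cs^{1/4}\omega(s)(1+l)^{-A-1}
\end{equation}
to $\cK U$ and to $\cK[H]U$ on $\mathcal L$.

\smallskip\noindent\textbf{Far sources.}
Let $x\in\mathcal L$ and $|y|\ge\sqrt s$, and put $\mu=\hat x\cdot(y-x)/|y-x|$. The segment crosses $3/2\le t\le2$, so the thin shell attenuates it by a factor at most $\exp(-c/(|\mu|+\sqrt\delta))$. For $|\mu|\le\delta^{1/4}$, this absorbs every power of $1/\delta$. For $|\mu|\ge\delta^{1/4}$ the crossings are transversal. There $H$, the optical length of the shell, and their angular derivatives are bounded by powers of $1/|\mu|$, which are again absorbed.

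Hence $E\,\omega(|y|)/\omega(s)$ and its product with $H$ have $k_0$ angular derivatives bounded uniformly in $s$. Together with \eqref{near}, this gives
\begin{equation}\label{dom}
|\cK U|+|\cK[H]U|\le C\omega(s)(1+l)^{-A-1}\qquad\text{on }\mathcal L.
\end{equation}

Now fix $y$, $t$ and $\hat x$, with $\hat x\cdot\hat y\ne0,-1$, and let $s\to0$. Then $\mu\to\hat x\cdot\hat y$. Since
\[
\int_0^R\frac{du}{\sqrt{1+2\mu u+u^2}}=\log\frac{2R}{1+\mu}+o(1)\qquad(R\to\infty),
\]
we obtain
\[
\frac{E(x,y)}{\omega(s)}\to F_{\tau(t)}(\hat x\cdot\hat y)\,\frac{e^{-\int_0^{|y|}(\kappa+b)}}{\omega(|y|)},\qquad H(x,y)\to-\frac{G^{(J)}(t)}{\hat x\cdot\hat y}.
\]
By \eqref{path}, $\rho_l(|y|)$ tends to its value for the medium without $a_s$. So, for each $l$ and uniformly in $b$,
\[
\frac{\cK U}{\omega(s)}\to e_l[F_{\tau(t)}]_l,\qquad\frac{\cK[H]U}{\omega(s)}\to-e_l\,G^{(J)}(t)\,[F_{\tau(t)}/\mu]_l.
\]
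The segments with an end in $\mathcal L$ contribute $-2\kappa\int_{\mathcal L}\cK U\cdot\cK[H]U\,dx$ to \eqref{der}, except that those with both ends in $\mathcal L$ are counted twice. These are negligible by \eqref{near}. Hence $\dot\lambda_l[h_s]-e_l^2Q_l\to0$ for each $l$. By \eqref{dom}, the convergence holds in the weighted norm.
\end{proof}

\begin{lemma}\label{A2}
Consider the real sequences with $(1+l)^Ax_l\to0$, with the norm $\sup_l(1+l)^A|x_l|$. The closed span of the sequences \eqref{Q}, over all profiles, contains every finitely supported $x$ with $\sum_l(-1)^ld_lx_l=0$.
\end{lemma}

\begin{proof}
Let $x\mapsto\sum_ld_l\beta_lx_l$ be a continuous functional that vanishes on all $Q$. Then $\beta_l$ grows at most polynomially. By the Hahn--Banach theorem, it suffices to show that $\beta_l$ is a multiple of $(-1)^l$. Put
\[
\mathcal B(F,F')=\sum_ld_l\beta_l[F]_l[F']_l,\qquad\mathcal G(\tau)=\mathcal B(F_\tau,F_\tau/\mu).
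\]
Since $G$ is arbitrary, $\mathcal G(\tau(t))$ is a polynomial on $(-1,1)$ for every admissible function $\tau(t)$. If $\mathcal G'$ were nonzero somewhere, a small local change of $\tau(t)$ would produce two different polynomials that agree on an open set. So $\mathcal G'=0$ on $(0,\tau_0)$. Since $\partial_\tau F_\tau=-F_\tau/\mu$, this says that $\mathcal C(F_\tau,F_\tau)=0$, where
\[
\mathcal C(F,F')=2\mathcal B(F/\mu,F'/\mu)+\mathcal B(F,F'/\mu^2)+\mathcal B(F/\mu^2,F').
\]
The kernel of $\mathcal C$ is that of $\mathcal B$ multiplied by $(1/\mu+1/\mu')^2$.

Take $\Xi>0$ in the open unit ball. By adding a small grating to $\Xi$, we can change $F_\tau$ into $F_\tau+\epsilon f$, for any $f\in C_c^\infty(-1,0)$ and all small $\epsilon$. Hence
\begin{equation}\label{polar}
\mathcal C(f,f')=0,\qquad\mathcal C(f,F_\tau)=0\qquad\text{for all }f,f'\in C_c^\infty(-1,0).
\end{equation}
So the kernel of $\mathcal B$ vanishes on $(-1,0)^2$, and by parity also on $(0,1)^2$.

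The distribution $\mathcal W(\vartheta,v)=\sum_ld_l\beta_lP_l(\cos\vartheta)P_l(v\cdot e)$ solves the wave equation
\[
\partial_\vartheta^2\mathcal W+(d-2)\cot\vartheta\,\partial_\vartheta\mathcal W=\Delta_v\mathcal W\qquad\text{on }(0,\pi)\times\Sph.
\]
It is continuous in $v$ with values in distributions of $\vartheta$. So for $0<\vartheta<\pi/2$ it vanishes on the whole hemisphere $v\cdot e>0$. By finite speed of propagation, $\mathcal W(\cdot,e)=0$ on $(0,\pi)$. Thus the zonal distribution $\sum_ld_l\beta_lP_l(v\cdot e)$ is supported at $\pm e$.

It follows that $\mathcal B$ is the form of an operator $\mathcal P_0(\Delta)+\mathcal P_1(\Delta)\mathcal R$ on the sphere, where $\mathcal P_0,\mathcal P_1$ are polynomials and $\mathcal R$ is the antipodal map. Since the kernel vanishes on $(0,1)^2$, we have $\mathcal P_0=0$. The second identity in \eqref{polar} now reads
\[
\mathcal P_1(\Delta_{\mu'})\Big[\Big(\frac1{\mu'}-\frac1\mu\Big)^2(1+\mu')^{c_*}e^{-\tau/\mu'}\Big]_{\mu'=\mu}=0\qquad(0<\mu<1,\ \tau>0).
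\]
If $\mathcal P_1$ had degree $n\ge1$, the left side would be $e^{-\tau/\mu}$ times a polynomial in $\tau$ with a nonzero term of degree $2n-2$. So $\mathcal P_1$ is constant, and $\beta_l$ is a multiple of $(-1)^l$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} S.~R. Arridge and W.~R.~B. Lionheart, \emph{Nonuniqueness in diffusion-based optical tomography}, Opt. Lett., 23 (1998), pp.~882--884.
\bibitem{Bal09} G. Bal, \emph{Inverse transport theory and applications}, Inverse Problems, 25 (2009), 053001.
\bibitem{Bal26} G. Bal, \emph{Instability estimates for kinetic inverse problems}, arXiv:2612.36137, 2026.
\bibitem{BLM} G. Bal, I. Langmore and F. Monard, \emph{Inverse transport with isotropic sources and angularly averaged measurements}, Inverse Probl. Imaging, 2 (2008), pp.~23--42.
\bibitem{Buk} A.~L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl., 16 (2008), pp.~19--33.
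\bibitem{CS} M. Choulli and P. Stefanov, \emph{An inverse boundary value problem for the stationary transport equation}, Osaka J. Math., 36 (1999), pp.~87--104.
\bibitem{DFRV} E. Dematt\`e, A. Felisi, A. R\"uland and J.~J.~L. Vel\'azquez, \emph{Instability estimates for the recovery of absorption in the diffusive regime of radiative transfer}, arXiv:2605.20899, 2026.
\bibitem{DHM} R.~A. DeVore, R. Howard and C. Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math., 63 (1989), pp.~469--478.
\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett., 10 (2003), pp.~685--693.
\bibitem{Hapke} B. Hapke, \emph{Bidirectional reflectance spectroscopy 4. The extinction coefficient and the opposition effect}, Icarus, 67 (1986), pp.~264--280.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
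\bibitem{LLU} R.-Y. Lai, Q. Li and G. Uhlmann, \emph{Inverse problems for the stationary transport equation in the diffusion scaling}, SIAM J. Appl. Math., 79 (2019), pp.~2340--2358.
\bibitem{Lang} I. Langmore, \emph{The stationary transport problem with angularly averaged measurements}, Inverse Problems, 24 (2008), 015024.
\bibitem{ST} P. Stefanov and A. Tamasan, \emph{Uniqueness and non-uniqueness in inverse radiative transfer}, Proc. Amer. Math. Soc., 137 (2009), pp.~2335--2344.
\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987), pp.~153--169.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{ZZ} H. Zhao and Y. Zhong, \emph{Instability of an inverse problem for the stationary radiative transport near the diffusion limit}, SIAM J. Math. Anal., 51 (2019); arXiv:1809.01790.
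\end{thebibliography}

\end{document}
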